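# A divergence criterion for the weak rank one property defined by shadowing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzzi's 1-shadowing property is known to lie strictly between local rank and zero entropy, and to be independent of loose Bernoullicity. We locate it exactly: a system is 1-shadowed if and only if, for every partition and every precision, its covering numbers at dyadic lengths have infinite sum. We deduce that the sharp condition on word complexity is $\sum 1/p(n)=\infty$, with no regularity assumption. We characterize the Kakutani classes that contain a 1-shadowed system, and show that every zero entropy class contains a system whose Hamming balls all decay at any prescribed subexponential rate. Finally, we classify the 1-shadowed affine maps of tori, which answers three questions of Buzzi.

## 1. Introduction

This article determines which ergodic systems are 1-shadowed. The notion is due to J. Buzzi [Bu]. It is a weakening of rank one, satisfied by those ergodic measures of a piecewise monotone interval map that escape Hofbauer's Markov diagram [Bu2]. The main result of [Bu] places it strictly between local rank and zero entropy, and shows that it neither implies nor follows from the loosely Bernoulli (L.B.) property.

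We replace these inclusions by a necessary and sufficient condition. Most of the article then draws consequences from it and constructs examples showing that they are sharp.

### 1.1. Shadowing and covering numbers

A *system* $(X,\mu,T)$ is an ergodic automorphism of a non-atomic Lebesgue probability space. Partitions are finite and measurable. For an interval $J\subset\mathbb Z$, the name $P^J(x)$ lists the atoms of $P$ containing $T^jx$, $j\in J$. We write $w_J$ for the restriction of a word to $J$.

**Definition (1.1)** [Bu]. A system is *1-shadowed* if there are a generating partition $P$ and a sequence $\omega\in P^{\mathbb N}$ such that, for almost every $x$, there are $n_i,m_i\to\infty$ with $P^{[-n_i,m_i]}(x)=\omega_{[0,n_i+m_i]}$.

For two words of length $n$, $\bar d$ is the proportion of places where they differ, and $\bar f=1-L/n$, where $L$ is the length of a longest common subsequence. For $w\in P^n$, put
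$$B(w,\varepsilon)=\{x:\bar d(P^{[0,n)}(x),w)<\varepsilon\},\qquad C(w,\varepsilon)=\bigcup_{0\le j<n}T^jB(w,\varepsilon).$$
Thus $C(w,\varepsilon)$ is the set of points covered by an $\varepsilon$-copy of $w$. The *covering number* is
$$c_n(P,\varepsilon)=\max_{w\in P^n}\mu(C(w,\varepsilon)).$$
A superscript $\bar f$ denotes the same objects defined with $\bar f$.

### 1.2. Results

**Theorem A.** *A system is 1-shadowed if and only if*
$$\sum_{k\ge0}c_{2^k}(P,\varepsilon)=\infty\qquad\text{for every partition $P$ and every }\varepsilon>0.$$

Local rank, the sufficient condition in [Bu], forces the upper limit of these terms to exceed a positive constant independent of $P$ and $\varepsilon$. Theorem A allows them to tend to zero.

**The complexity threshold.** Let $p_Y(n)$ be the number of words of length $n$ in a subshift $Y$. For minimal $Y$, the condition $\liminf p_Y(n)/n<\infty$ implies finite rank [Fer1; CJKS, Appendix], hence 1-shadowing. The counterexamples of [Bu, §5] have complexity at least $n^\Gamma$, with $\Gamma>1$. We close the gap.

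**Theorem B.**

1. *If $\sum_n1/p_Y(n)=\infty$, every non-atomic ergodic measure on $Y$ is 1-shadowed.*
2. *Let $p$ be any positive nondecreasing function with $\sum_n1/p(n)<\infty$. There is a minimal, uniquely ergodic subshift $Y$ with $p_Y=o(p)$ which has zero entropy, is L.B., and is not 1-shadowed.*

So complexity $O(n\log n\log\log n)$ forces 1-shadowing, while $O(n\log n(\log\log n)^2)$ does not, even for L.B. systems.

**Kakutani classes.** Two systems are Kakutani equivalent if they have isomorphic induced maps. The zero entropy L.B. systems form one class, which contains the odometers [ORW]. The next theorem treats all classes.

**Theorem C.**

1. *Let $a_n=o(n)$. Every zero entropy Kakutani class contains a system with a generating partition $P$ such that*
$$\mu(B(w,10^{-3}))\le e^{-a_n}\qquad\text{for all large $n$ and all }w\in P^n.$$
*In particular, every such class contains a system that is not 1-shadowed.*
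2. *The class of $T$ contains a 1-shadowed system if and only if*
$$\sum_k\ \max_{w\in P^{2^k}}\mu(B^{\bar f}(w,\varepsilon))=\infty\qquad\text{for every $P$ and every }\varepsilon>0.\tag{F}$$
3. *Some zero entropy classes contain no 1-shadowed system.*

Theorem 5.1 of [Bu] gives the bounds $n^{-\Gamma}$ in the L.B. class. The range of rates in (1) is optimal, by the Shannon–McMillan theorem. Arbitrary subexponential rates were known for lower slow entropy [A, BKW], even in rank two [BKW]. That is a weaker conclusion: it bounds the number of balls needed to cover most of the space, rather than the measure of every ball. Indeed, rank two systems are 1-shadowed.

**Natural examples.**

**Theorem D.** *An ergodic map $x\mapsto Ux+b$ of $\mathbb T^d$, with $U\in GL_d(\mathbb Z)$ and Lebesgue measure, is 1-shadowed if and only if $\operatorname{rank}(U-I)\le1$.*

Let $\alpha$ be irrational. The map $(x,y,z)\mapsto(x+\alpha,y+x,z+y)$ has zero entropy and is not 1-shadowed. The map $(x,y)\mapsto(x+\alpha,y+x)$ is 1-shadowed and has a Lebesgue spectral component of infinite multiplicity, so it is not of local rank [Fer2]. These are natural examples of the two kinds requested in [Bu, §1.2]. The second also gives a negative answer to the question, asked there, whether 1-shadowing implies finite spectral multiplicity.

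### 1.3. Role of the partition

Theorem A involves all partitions. One generating partition is enough if one uses the relative numbers
$$c_n(P,\varepsilon;A)=\max_{w\in P^n}\mu(A\cap C(w,\varepsilon))$$
for all sets $A$ of positive measure. The main point in the proof of Theorem A is to remove $A$. If the divergence comes only from smaller and smaller exceptional sets, we destroy it by writing almost independent bits on those sets.

### 1.4. Plan of the article

Section 2 proves Theorem A and its $\bar f$ analogue. Section 3 deduces Theorems B(1), D and C(2). Sections 4, 5 and 6 give the constructions for Theorems B(2), C(1) and C(3).

## 2. Shadowing as divergence of a series

In this section $\rho$ is either $\bar d$ or $\bar f$, and $B$, $C$, $c_n$ refer to $\rho$. Say that $P$ is *$\rho$-shadowed* if there is $\omega\in P^{\mathbb N}$ such that, for every $\varepsilon>0$, almost every point lies in $C(\omega_{[0,n)},\varepsilon)$ for infinitely many $n$.

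An *irregular tower* is a measurable family of disjoint orbit segments of bounded lengths. Its $k$-th *level* is the set of $k$-th points of the segments. It *$\varepsilon$-refines* $Q$ if the atoms of $Q$ can be approximated by unions of atoms of the partition generated by the levels, with total error less than $\varepsilon$. We use the following result.

**Theorem (2.1)** [Bu, Theorem C]. *Each of the following is equivalent to 1-shadowing:*

- *every partition is $\bar d$-shadowed;*
- *some generating partition is $\bar d$-shadowed;*
- *for every $Q$ and $\varepsilon>0$, some irregular tower $\varepsilon$-refines $Q$.*

**Lemma (2.2).** *Let $u,w$ be words of length $n$.*

*(a) If $\rho(u,w)<\varepsilon$ and $J$ is an interval, then $\rho(u_J,w_J)<3\varepsilon n/|J|$.*

*(b) The quantity $|u|\,\rho(u,w)$ increases by at most $t$ if $t$ letters of $w$ are changed, or if $t$ arbitrary letters are added at the same end of each word.*

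*(c) If $2^k\le n\le2^{k+1}$, then $C(w,\varepsilon)\subset C(w',6\varepsilon)\cup C(w'',6\varepsilon)$, where $w',w''$ are the prefix and suffix of $w$ of length $2^k$.*

*(d) A $\rho$-ball of radius $1/100$ in $\{0,1\}^n$ has at most $2^{n/4}$ elements.*

*Proof.* Item (a) is clear for $\bar d$. For $\bar f$, a matching that omits $t$ letters of each word displaces positions by at most $t$. So at most $3t$ letters of $u_J$ have no partner in $w_J$. Item (b) is clear, and (c) follows from (a). In (d), each word is obtained from the centre by $t=\lfloor n/100\rfloor$ deletions and $t$ insertions, and $\binom nt^22^t\le2^{n/4}$. ∎

### 2.1. A fixed partition

**Proposition (2.3).** *A partition $P$ is $\rho$-shadowed if and only if $\sum_kc_{2^k}(P,\varepsilon;A)=\infty$ whenever $\varepsilon>0$ and $\mu(A)>0$.*

*Proof.* Suppose that $\omega$ shadows $P$. Choose $q$ with $12\cdot2^{-q}\le\varepsilon$. Let $x\in C(\omega_{[0,n)},2^{-q})$, where $2^k\le n<2^{k+1}$ and $k\ge q$. Round $n$ up to a multiple $n'$ of $2^{k-q}$. By (b), $x\in C(\omega_{[0,n')},2^{1-q})$. By (c), $x\in C(w,\varepsilon)$ for one of the $2^q+1$ subwords $w$ of $\omega$ of length $2^k$ starting at $a2^{k-q}$, $0\le a\le2^q$. For almost every $x\in A$ this happens for infinitely many $k$. The Borel–Cantelli lemma gives the divergence.

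Conversely, fix $q\ge1$. For $qi\le k<q(i+1)$, cut a word of length $2^k$ into pieces of length $2^{qi}$. By (a),
$$c_{2^k}(P,2^{-q}\varepsilon/3;A)\le2^q\,c_{2^{qi}}(P,\varepsilon;A).$$
Hence $\sum_ic_{2^{qi}}(P,2^{-q};A)=\infty$ whenever $\mu(A)>0$.

Start at any $i_0$ with $A_{i_0}=X$. Choose $u_i\in P^{2^{qi}}$ maximizing $\mu(A_i\cap C(u_i,2^{-q}))$, and put $A_{i+1}=A_i\setminus C(u_i,2^{-q})$. For $A=\bigcap_iA_i$,
$$\sum_{i\ge i_0}c_{2^{qi}}(P,2^{-q};A)\le\sum_{i\ge i_0}\mu(A_i\setminus A_{i+1})\le1.$$
So $\mu(A)=0$, and finitely many of the sets $C(u_i,2^{-q})$ cover measure more than $1-2^{-q}$.

Do this for $q=1,2,\dots$, each time taking $i_0$ large enough. We obtain words $w_1,w_2,\dots$ of increasing lengths, with $|w_{j-1}|/|w_j|\to0$, and numbers $\varepsilon_j\to0$, such that almost every point lies in infinitely many $C(w_j,\varepsilon_j)$. As in [Bu, §3.2], let $\omega$ agree with $w_j$ on $[|w_{j-1}|,|w_j|)$, where $w_0$ is empty. By (b), $\omega$ shadows $P$. ∎

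### 2.2. Removing the set $A$

We need a version of the standard painting of Rokhlin towers.

**Lemma (2.4).** *Let $D:X\to\mathbb N$ be measurable. Let $N_1\le N_2\le\cdots$ be integers, and let $t_l\in(0,1)$ and $\theta_l>0$. There are measurable $\xi_l:X\to\{0,1\}$, with $\mu(\xi_l=1)\le t_l$, having the following property for every $m$.*

*The joint law of the names of length $N_m$ of $D,\xi_1,\xi_2,\dots$ is within $\theta_m$, in total variation, of a comparison law under which the bits*
$$\xi_l\circ T^i\qquad(l\ge m,\ 0\le i<N_m)$$
*have means $t_l$, are independent, and are independent of the names of $D,\xi_1,\dots,\xi_{m-1}$.*

*Proof.* Choose $\eta_l>0$ with $\sum_{l\ge m}\eta_l\le\theta_m$ for all $m$. Suppose $\xi_1,\dots,\xi_{l-1}$ are defined. Take a Rokhlin tower of height $H$ whose lowest $H-N_l$ levels form a set $Z$ of measure more than $1-\eta_l$.

Split the base according to the names of length $H$ of $D,\xi_1,\dots,\xi_{l-1}$. Split each piece into sets indexed by $\{0,1\}^H$, in the Bernoulli proportions with parameter $t_l$. Define $\xi_l$ by writing each index along its column, and put $\xi_l=0$ outside the tower.

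Conditionally on $Z$, the name of length $N_l$ of $\xi_l$ is Bernoulli and independent of the earlier names. So the joint law is within $\eta_l$ of the product of the earlier law and the Bernoulli law. This remains true for shorter names. Add the errors for $l\ge m$. ∎

**Proposition (2.5).** *Suppose that $\sum_kc_{2^k}(P,4\varepsilon;A)<\infty$, where $\mu(A)>0$ and $\varepsilon\le1/100$. Then $\sum_kc_{2^k}(Q,\varepsilon)<\infty$ for some partition $Q$.*

*Proof.* **Step 1: enlarging $A$.** Fix $i\in\mathbb Z$. For large $n$ and $w\in P^n$, items (b) and (a) give $T^{-i}B(w,\varepsilon)\subset B(w',4\varepsilon)$, where $w'$ is $w$ shifted and padded. Therefore
$$c_n(P,\varepsilon;T^iA)\le c_n(P,4\varepsilon;A).$$
The sets $A_m=\bigcup_{|i|<m}T^iA$ increase to $X$ modulo null sets, and we can choose $k_1<k_2<\cdots$ such that
$$\sum_{k\ge k_m}c_{2^k}(P,\varepsilon;A_m)\le2^{-m}.$$

**Step 2: the partition.** Let $D(x)=\#\{m\ge1:x\notin A_m\}$, so that $x\notin A_m$ exactly when $D(x)\ge m$. Apply Lemma 2.4 with
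$$t_l=1/2,\qquad N_m=2^{k_{m+1}},\qquad\theta_m=2^{-m}/N_m.$$
Put $\xi(x)=\xi_{D(x)}(x)$, with $\xi_0=0$. Let $Q$ be the join of $P$ and the partition defined by $\xi$.

**Step 3: the estimate.** Let $n=2^k$ with $k_m\le k<k_{m+1}$. A word of $Q^n$ is a pair $(w,v)\in P^n\times\{0,1\}^n$. Split its $\varepsilon$-ball as $B'\cup B''$, where $B'$ consists of the points with at least $n/2$ of their first $n$ iterates in $A_m$.

Let $G=A_m\cap C(w,\varepsilon)$. Every $x\in\bigcup_{0\le j<n}T^jB'$ satisfies $\sum_{|i|<n}1_G(T^ix)\ge n/2$. Integrating, this union has measure at most $4\mu(G)$.

On $B''$, we have $D(T^ix)\ge m$ for more than half of the $i\in[0,n)$. Under the comparison law, condition on the names of $D,\xi_1,\dots,\xi_{m-1}$. At these places the letters of the $\xi$-name are independent fair bits, so each binary word has conditional probability at most $2^{-n/2}$. By (d), $\mu(B'')\le2^{-n/4}+\theta_m$. Thus
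$$c_n(Q,\varepsilon)\le4c_n(P,\varepsilon;A_m)+n2^{-n/4}+n\theta_m.$$
Each of the three terms is summable over $k$. ∎

**Corollary (2.6).** *The following are equivalent:*

- *every partition is $\rho$-shadowed;*
- *$\sum_kc_{2^k}(P,\varepsilon;A)=\infty$ for all $P$, all $\varepsilon>0$ and all $A$ of positive measure;*
- *$\sum_kc_{2^k}(P,\varepsilon)=\infty$ for all $P$ and all $\varepsilon>0$.*

This follows from Propositions 2.3 and 2.5, since decreasing $\varepsilon$ preserves convergence. Taking $\rho=\bar d$ and using Theorem 2.1 proves Theorem A. ∎

## 3. Consequences

### 3.1. Word complexity: proof of Theorem B(1)

We count branches in the Rauzy graph, as in [Bo, Fer1]. Let $P$ be the partition by the zeroth letter. Let $p(n)\le p_Y(n)$ be the number of words of length $n$ of positive measure. Given $N$, choose $n\in[N,2N)$ with
$$p(n+1)-p(n)\le p(2N)/N.$$

The graph has these words of length $n$ as vertices and those of length $n+1$ as edges. All in-degrees and out-degrees are positive. Mark the vertices for which one of them exceeds 1. There are at most $2(p(n+1)-p(n))$ of these.

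The other vertices form disjoint simple paths. Indeed, a cycle among them could never be left and would carry a periodic orbit of positive measure. Mark also every $N$-th vertex of each path. At most $3p(2N)/N$ vertices are now marked, and every walk through $N$ vertices meets one of them.

Hence almost every point is covered by an exact copy of the prefix of length $N$ of a marked word. It follows that
$$c_N(P,\varepsilon;A)\ge\frac{N\mu(A)}{3p(2N)}.$$
By Cauchy condensation, the sum over $N=2^k$ diverges. Proposition 2.3 and Theorem 2.1 conclude. ∎

**Remark (3.1).** The same criterion shows that Feldman's non-L.B. example [Fel], in the form given in [CJKS, §3.1], is already 1-shadowed. At stage $k$ its names are concatenations of powers $u^K$, where $u$ ranges over $n_k$ words of a common length $\ell_k\to\infty$, and $K\ge4^{n_k}$. For each $m\le4^{n_k}$, the $n_k$ words $u^m$ cover every point. By Lemma 2.2(c), $c_{2^j}(P,\varepsilon;A)\ge\mu(A)/(2n_k)$ for at least $n_k$ values of $j$ with $2^j\ge\ell_k$. So the series diverges.

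### 3.2. Affine maps: proof of Theorem D

The following form of the rising sun lemma will also be used in Section 4.

**Lemma (3.2).** *Let $0<\eta<1$ and let $E\subset[0,n)$ satisfy $\#E<\eta n/2$. There is $0\le j<n/2$ such that $\#(E\cap[j,j+m))\le\eta m$ for $1\le m\le n-j$. In particular, $j\notin E$.*

*Proof.* Take $j\in[0,n]$ maximizing $\#(E\cap[0,j))-\eta j$. The maximum is nonnegative, so $\eta j\le\#E$. ∎

**Reduction to unipotent maps.** Suppose that an integer linear form $\lambda$ satisfies $\lambda U^r=\lambda$, and put $\chi=e^{2\pi i\lambda}$. The function $(\chi\circ T)/\chi$ is $T^r$-invariant, so it takes finitely many values by ergodicity of $T$. It is a constant multiple of a character, so $\lambda U=\lambda$. Thus no root of unity other than 1 is an eigenvalue of $U$.

If $U$ is not unipotent, Kronecker's theorem gives an eigenvalue of modulus greater than 1. The entropy is then positive, which excludes 1-shadowing [Bu]. Moreover $\operatorname{rank}(U-I)\ge2$, since otherwise the eigenvalues would be $1,\dots,1,\det U$. We may therefore assume that $R=U-I$ is nilpotent. We use the supremum norm.

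**Rank at most one.** Write $Rz=\lambda(z)e$, where $\lambda$ is a nonzero integer form and $\lambda(e)=0$. The vector $e$ may be zero. Then $U^jz=z+j\lambda(z)e$, and $\lambda$ maps $T$ onto a circle rotation. Its angle $\alpha$ is irrational by ergodicity.

Fix $P$ and $\varepsilon$. By continuity of translations in $L^1$, choose $0<r<1/4$ so that
$$\mu\{y:P(y)\ne P(y+z)\}<\varepsilon/2\qquad\text{when }|z|\le r(1+|e|).$$
Let $n$ be a denominator of a convergent of $\alpha$, so that $\|j\alpha\|>1/(2n)$ for $0<j<n$. The set
$$V=\{z\in\mathbb R^d:|z|\le r,\ |\lambda(z)|\le r/n\}$$
has volume at least $\kappa/n$, with $\kappa>0$ independent of $n$. The sets $T^j(x+V)$, $0\le j<n$, are disjoint, because their images under $\lambda$ are disjoint.

For $z\in V$ and $0\le j<n$ we have $|U^jz|\le r(1+|e|)$. So the average of $\bar d(P^{[0,n)}(x),P^{[0,n)}(x+z))$ over $x\in\mathbb T^d$ and $z\in V$ is less than $\varepsilon/2$. For some $x$, at least half of $x+V$ therefore lies in $B(P^{[0,n)}(x),\varepsilon)$. Thus $c_n(P,\varepsilon)\ge\kappa/2$ for infinitely many $n$. Lemma 2.2(c) and Theorem A give 1-shadowing.

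**Rank at least two.** We use polynomial divergence of orbits, as in the slow entropy computations of [KVW]. There is $K=K(d)$ with the following property. Let $q$ be a polynomial map of degree less than $d$, let $m\ge4d$, and suppose $|q|\le\delta$ at half or more of the integers of $[0,m)$. Then
$$|q(t)|\le K\delta,\qquad|q(t+1)-q(t)|\le K\delta/m\qquad(|t|\le m).\tag{3.3}$$
This follows by Lagrange interpolation at $d$ of those integers spaced at least $m/(4d)$ apart.

Let $P$ be a partition into cubes of side $\delta$, where $K\delta\le1/2$ and $\|U^t\|\delta\le1/2$ for $0\le t\le4d$. Take $x,y\in B(w,1/8)$ with $|w|=n\ge8d$. Apply Lemma 3.2, with $\eta=1/2$, to the set $E$ of places where their names differ. Lift $T^jy-T^jx$ to $z$ with $|z|\le\delta$, and put $q(t)=U^tz$.

If $0\le t<n-j$, $|q(t)|\le1/2$ and $j+t\notin E$, then $|q(t)|\le\delta$. Hence (3.3) shows by induction that $|q(t)|\le1/2$ for $0\le t\le n-j$. Now apply (3.3) with $m=n-j>n/2$ and $t=-j$. It shows that $y-x$ has a lift $z_0$ with $|z_0|\le1/2$ and $|Rz_0|\le1/n$.

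Consequently $\mu(B(w,1/8))=O(n^{-2})$, uniformly in $w$, and $c_n(P,1/8)=O(1/n)$. By Theorem A, the system is not 1-shadowed. ∎

### 3.3. Time changes: proof of Theorem C(2)

For $|w|=2^k$ and $0\le j<2^{k-q}$, we have $T^jB^{\bar f}(w,\varepsilon)\subset B^{\bar f}(w,\varepsilon+2^{-q})$. So, for $k\ge q$,
$$\mu(B^{\bar f}(w,\varepsilon))\le\mu(C^{\bar f}(w,\varepsilon))\le2^q\mu(B^{\bar f}(w,\varepsilon+2^{-q})).$$
Thus (F) is equivalent to the conditions of Corollary 2.6 for $\rho=\bar f$. In particular, every 1-shadowed system satisfies (F).

Let $\mathcal F$ be the set of integrable $f:X\to\{0,1,2,\dots\}$ with $\int f>0$. It is a Baire space for the $L^1$ distance. Give
$$X^f=\{(x,s):0\le s<f(x)\}$$
the normalized product of $\mu$ and counting measure. The map $T^f$ climbs each column and then passes to the next nonempty column along the $T$-orbit. Up to isomorphism, the $T^f$ are exactly the systems Kakutani equivalent to $T$. Theorem C(2) therefore follows from the next two propositions.

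For words of any lengths, let $\operatorname{ed}(u,w)$ be the least number of insertions and deletions turning $u$ into $w$. It is a metric, equal to $2n\bar f$ on words of length $n$.

**Proposition (3.4).** *If $T$ satisfies* (F), *so does every $T^f$.*

*Proof.* Let $Q$ be a partition of $X^f$, let $h=\int f$, and let $0<\delta<1/2$. Choose $K\ge1$ with $\int_{f>K}f<\delta h$. Let $P(x)$ be the $Q$-word read along the column of $x$ if $f(x)\le K$, and the empty word otherwise. For a $P$-word $w$, let $\hat w$ be the concatenation of its letters.

By the ergodic theorem for $T$ and $T^{-1}$, there are $n_0$ and a set $A\subset\{f>0\}$ of positive measure such that
$$\Big|\sum_{j\in J}f(T^jx)-nh\Big|\le\delta nh,\qquad\sum_{j\in J}(f1_{f>K})(T^jx)\le\delta nh$$
for all $x\in A$ and all intervals $J\ni0$ of length $n\ge n_0$.

Let $x\in A\cap C^{\bar f}(w,\delta h/K)$, with $n=|w|$ large. The columns above the copy of $w$ covering $x$ spell a $Q$-word within distance $3\delta nh$ of $\hat w$ for $\operatorname{ed}$. Extend this word along the orbit to length $n'=\lceil(1+\delta)nh\rceil$. Its distance to $\hat w$ is then at most $6\delta n'$.

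Any two words obtained in this way are within $6\delta$ for $\bar f$. So all the points $(x,0)$ lie in a single set $C^{\bar f}(w',7\delta)$ for $T^f$, and
$$c^{\bar f}_{n'}(Q,7\delta)\ge h^{-1}c^{\bar f}_n(P,\delta h/K;A).$$
Take $n=2^k$ and apply Lemma 2.2(c). Since $\log_2n'-k$ is bounded, the dyadic series for $(Q,42\delta)$ diverges. ∎

**Proposition (3.5).** *If $T$ satisfies* (F), *then $T^f$ is 1-shadowed for a residual set of $f\in\mathcal F$.*

*Proof.* Let $Q$ be a finite partition of $X\times\mathbb N$. Define $\mathcal U(Q,\varepsilon)$ as the set of $f$ for which $T^f$ has an irregular tower, with levels labelled by atoms of $Q$, such that the points lying both in a level and in its label have measure more than $1-\varepsilon$. Such a tower $2\varepsilon$-refines $Q$.

Let $Q$ range over the partitions taken from the algebra generated by the sets $E\times\{s\}$, with $E$ in a countable dense algebra of $X$. Their restrictions approximate every partition of every $X^f$. By Theorem 2.1, it is enough to prove that each $\mathcal U(Q,\varepsilon)$ is open and dense.

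*Openness.* Each segment of a tower for $T^f$ lies above a finite $T$-orbit segment. Discard it if the latter meets $\{f\ne f'\}$. What remains is a tower for $T^{f'}$. The discarded measure tends to zero as $f'\to f$, since $\mu(f\ne f')\le\|f-f'\|_1$.

*Density.* We may start with $f$ bounded by some $K$. Let $P(x)$ be the $Q$-word of the column of $x$, and let $\omega$ be a sequence that $\bar f$-shadows $P$.

We use Rudolph's backward Vitali lemma ([Ru], quoted in [Bu, §2]). It states that if almost every point is measurably assigned arbitrarily long orbit segments containing it, then a disjoint measurable subfamily covers measure arbitrarily close to 1. So for each $\delta>0$ there are disjoint segments covering measure more than $1-\delta$, with lengths bounded and at least $1/\delta$, whose $P$-names are within $\delta$ of prefixes of $\omega$ for $\bar f$.

On a segment of length $n$, choose an optimal matching with the prefix, depending only on the name. Force the first point to be paired with the index 0, removing the conflicting pair if there is one. Fewer than $\delta n$ points and fewer than $\delta n$ indices remain unmatched.

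Put $f'=f$ outside the segments and $f'=0$ at unmatched points. At the point paired with the index $j$, put
$$f'=|\omega_j|+\dots+|\omega_{j'-1}|,$$
where $j'$ is the next matched index, or $n$ if there is none. Here $|\omega_j|\le K$ is the length of the $Q$-word $\omega_j$. The sum of $|f'-f|$ over the segment is at most $K(2\delta n+1)$, so $\|f'-f\|_1\le3K\delta$.

The columns above the segments form an irregular tower for $T^{f'}$. Label its levels by the concatenation $\omega_0\omega_1\cdots$. The column of the point $x$ paired with $j$ starts at level $|\omega_0|+\dots+|\omega_{j-1}|$. Unless the pair was forced, its lowest $f(x)$ points are therefore correctly labelled. The correctly labelled points have measure at least
$$\frac{\int f-3K\delta}{\int f+3K\delta},$$
which exceeds $1-\varepsilon$ for small $\delta$. ∎

## 4. An L.B. system at the threshold that is not 1-shadowed

We prove Theorem B(2). As in [Bu, §5], information is stored in small delays, which matter for $\bar d$ and not for $\bar f$. Here the delays follow a variant of the paperfolding sequence, which lets us control the complexity at every length.

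### 4.1. Definition of the example

By condensation, $\sum_k2^k/p(2^k)<\infty$. So there are integers $g(k)\ge k+1$ with $2^{g(k)}=o(p(2^k))$ and $\sum_k2^{k-g(k)}<\infty$. Put
$$\psi(k)=\min_{i\ge0}\big(g(i)+2\max(k-i,0)\big).$$
Since $2^{k-\psi(k)}\le\sum_i2^{i-g(i)}2^{-|k-i|}$, we have
$$k<\psi(k)\le g(k),\qquad0\le\psi(k+1)-\psi(k)\le2,\qquad\sum_k2^{k-\psi(k)}<\infty.\tag{4.1}$$

Let $T$ be the odometer $x\mapsto x+1$ on the 2-adic integers, with the null orbit $\mathbb Z$ removed. If $x=\sum x_i2^i$ has valuation $v$, define
$$f(x)=4+\sum_{\psi(v)\le i<\psi(v+1)}x_i\,2^{i-\psi(v)}\in\{4,5,6,7\}.$$
By construction,
$$x\equiv y\pmod{2^{\psi(k)}}\ \text{ and }\ 2^k\nmid x\quad\Longrightarrow\quad f(x)=f(y).\tag{4.2}$$

Our system is $S=T^f$, with invariant measure $\nu$. It has zero entropy and is L.B., since it is a tower over an odometer. Let $P$ be the partition by the value of $(x\bmod2^{\psi(0)},\,s)$, and let $Y$ be the closure of the set of $P$-names.

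### 4.2. Separation of names

The next lemma is a drift argument of the kind used for Chacon's map [JRS].

**Lemma (4.3).** *Let $(x,s)\ne(y,s)$ lie in the same atom of $P$. Let $v$ be the largest integer with $x\equiv y\pmod{2^{\psi(v)}}$. Their names differ in at least $4\cdot2^v$ of the first $21\cdot2^v$ places.*

*Proof.* By (4.2), $f(x+i)=f(y+i)$ unless $2^v$ divides $x+i$. If $x+i$ has valuation exactly $v$, so does $y+i$. Their digits in $[\psi(v),\psi(v+1))$ are not all equal, so $f(x+i)\ne f(y+i)$. The first $i_*\ge0$ with $f(x+i_*)\ne f(y+i_*)$ therefore satisfies $i_*<2^{v+1}$ and $2^v\mid x+i_*$.

For $i_*<i\le i_*+2^v$, the two orbits enter the columns of $x+i$ and $y+i$ at times differing by 1, 2 or 3. All columns have height at least 4. So when the first orbit enters the column of $x+i$, the second is not entering any column, and their heights differ throughout this column. These $2^v$ columns contain at least $4\cdot2^v$ points and have been left by time $7\cdot3\cdot2^v$. ∎

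In particular, $P$ is generating.

### 4.3. The subshift

By (4.2), the name of length $2^k$ of $(x,s)$ is determined by $s$, by $x\bmod2^{\psi(k)}$, and by the value of $f$ at the unique multiple of $2^k$ among $x,\dots,x+2^k-1$. Thus $p_Y(2^k)\le28\cdot2^{\psi(k)}$. For $2^k\le n<2^{k+1}$, (4.1) gives
$$p_Y(n)\le112\cdot2^{g(k)}=o(p(n)).$$

A word occurring in a name is read in finitely many columns, whose base points have valuations less than some $k$. By (4.2), it reappears whenever the base point returns to the same class modulo $2^{\psi(k)}$. It therefore occurs with bounded gaps in every name, and $Y$ is minimal.

Replacing $f$ by 4 on the multiples of $2^k$ deletes at most three letters in every $2^k$ columns. It turns each name into a shift of one fixed periodic sequence. So the frequency of a word $w$ in all sufficiently long segments is within $O(|w|2^{-k})$ of a constant. As $k$ is arbitrary, $Y$ is uniquely ergodic.

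### 4.4. Measure of the balls

Let $n=2^k$, $k\ge6$, and $z,z'\in B(w,1/24)$ with $|w|=n$. Apply Lemma 3.2, with $\eta=1/6$, to the places where their names differ. We get $j<n/2$ such that $S^jz=(x,s)$ and $S^jz'=(y,s)$ lie in the same atom.

If $x\ne y$, Lemma 4.3 forces $21\cdot2^v>n-j$, because $4/21>1/6$. Hence $v\ge k-5$. In all cases,
$$x\equiv y\pmod{2^{\psi(k-5)}}.$$

Let $z$ and $z'$ lie above $x-r$ and $y-r'$, where $0\le r,r'\le j$. Put $b_i=f(x-1)+\dots+f(x-i)$, and define $b_i'$ in the same way from $y$. Both orbits reach height $s$ at time $j$, so $|b_r-b'_{r'}|\le6$. At most 16 of $x-1,\dots,x-r$ are divisible by $2^{k-5}$, so (4.2) gives $|b_r-b'_r|\le48$. Hence $4|r-r'|\le54$, that is, $|r-r'|\le13$.

With $z$ fixed, the base point of $z'$ thus lies in one of 27 classes modulo $2^{\psi(k-5)}$. Therefore
$$\nu(B(w,1/24))\le27\cdot\tfrac74\cdot2^{-\psi(k-5)},\qquad c_{2^k}(P,1/24)\le48\cdot2^{k-\psi(k-5)}.$$
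The series converges by (4.1). By Theorem A, $S$ is not 1-shadowed. ∎

## 5. Systems with small balls in every Kakutani class

We prove Theorem C(1) by inserting rare random delays.

**Lemma (5.1).** *Let $m\ge2$ and $n\ge24m$. Let $\eta_0,\eta_1,\dots$ be fixed bits, and let $\zeta_0,\zeta_1,\dots$ be independent bits of mean $1/m$. Form a sequence $V$ by concatenating blocks, the $i$-th being $01$ if $\eta_i=\zeta_i$ and $012$ otherwise. For $s\in\{0,1,2\}$ and every word $w$ of length $n$,*
$$\Pr\big(\bar d(V_{[s,s+n)},w)<10^{-3}\big)\le e^{-n/(3072m)}.$$

*Proof.* Divide the blocks into consecutive groups of $2m$. The groups numbered $2,\dots,\lfloor n/(6m)\rfloor$ always lie in $[s,s+n)$. Their number $g$ is at least $n/(12m)$.

Consider one of these groups and condition on all earlier groups. This fixes its starting position. Choose a value taken by $\eta_i$ at least $m/2$ times in the first half of the group. Consider two events:

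- all the $\zeta_i$ of the group vanish;
- exactly one is nonzero, at an index of the first half where $\eta_i$ has the chosen value.

Each has probability at least $\frac12(1-1/m)^{2m}\ge1/32$.

On both events the second half of the group spells the same word, of length at least $2m$. Its position is fixed on each event, and the two positions differ by one. Consecutive letters of this word are distinct, so the two copies disagree at all of their at least $2m-1$ common places. On one of the two events, the group therefore contains at least $m$ disagreements with $w$.

The number of groups with at least $m$ disagreements thus stochastically dominates a binomial variable with parameters $g$ and $1/32$. If $\bar d<10^{-3}$, this number is less than $g/64$. By Chernoff's inequality, this has probability at most $e^{-g/256}$. ∎

*Proof of Theorem C(1).* Let $T$ belong to the given class. We may assume $a_n\ge0$. Choose $N_0<N_1<\cdots$ so that
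$$\frac{n}{3072\cdot2^l}\ge a_n+2\qquad\text{for }n\ge N_{l-1}.$$
Apply Lemma 2.4 with $D$ constant, $t_l=2^{-l}$ and $\theta_l=\min_{n\le N_l}e^{-a_n-2}$. Since $\sum t_l<\infty$, the sum $\xi=\sum_l\xi_l\bmod2$ is defined almost surely, both for $\mu$ and for the comparison laws. Put $f=2+\xi$, and let $P$ be the partition of $X^f$ by height.

Let $N_{l-1}\le n<N_l$. The name of length $n$ of $(x,s)$ depends only on $s$ and on $\xi(T^ix)$, $0\le i<n$. Under the $l$-th comparison law, condition on all the bits except those of $\xi_l$, and apply Lemma 5.1 with $m=2^l$. For each $s$ and each $w\in P^n$, we obtain
$$\mu\{x:(x,s)\in B(w,10^{-3})\}\le e^{-a_n-2}+\theta_l\le2e^{-a_n-2}.$$
Sum over the three values of $s$ and divide by $\int f\ge2$. The ball has measure at most $e^{-a_n}$.

The system $T^f$ has zero entropy, hence a finite generator by Krieger's theorem. Joining it to $P$ preserves the bound. For $a_n=\sqrt n$ we have $c_n(P,10^{-3})\le ne^{-\sqrt n}$ for large $n$, so $T^f$ is not 1-shadowed. ∎

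## 6. A Kakutani class without 1-shadowed systems

It remains to construct a zero entropy system that fails (F). We use random concatenation of blocks and a count of matchings, in the spirit of [Ro].

### 6.1. Block construction

Put $\delta_1=1/100$ and $\delta_{k+1}=(1-2^{-k})\delta_k$, so that $\delta_k>1/400$. We construct lists $W_k$ of $N_k$ binary words of length $\ell_k$, with repetitions allowed. Writing $\gamma_k=\ell_k^{-3\cdot2^k}$, we require:

$(H_k)$ *For every binary word $w$, the proportion of entries $u$ of $W_k$ with $\operatorname{ed}(u,w)<\delta_k\ell_k$ is at most $\gamma_k$.*

Take $\ell_1$ large and $W_1=\{0,1\}^{\ell_1}$. The entries counted in $(H_1)$ lie in one $\bar f$-ball of radius $1/100$, so $(H_1)$ follows from Lemma 2.2(d).

Assume $(H_k)$. Let $u=u_1\cdots u_m$ be a concatenation of independent uniform entries of $W_k$, and fix $w$. Suppose $\operatorname{ed}(u,w)<\delta_{k+1}m\ell_k$. Then $|w|\le2m\ell_k$, and an optimal matching cuts $w$ as $w_1\cdots w_m$ with $\sum_i\operatorname{ed}(u_i,w_i)=\operatorname{ed}(u,w)$. More than $2^{-k}m$ indices satisfy $\operatorname{ed}(u_i,w_i)<\delta_k\ell_k$.

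There are at most $\binom{2m\ell_k+m}{m}\le(6\ell_k)^m$ ways to cut $w$, and at most $2^m$ sets of indices. Hence
$$\Pr\big(\operatorname{ed}(u,w)<\delta_{k+1}m\ell_k\big)\le(12\ell_k)^m\gamma_k^{2^{-k}m}\le\ell_k^{-m}.\tag{6.1}$$

Set
$$M=N_k^3,\qquad\ell_{k+1}=M\ell_k,\qquad N_{k+1}=\ell_{k+1}^2\gamma_{k+1}^{-2}.$$
Draw $N_{k+1}$ independent random concatenations of $M$ entries of $W_k$. We want them to have two properties.

(i) For every run of $m$ consecutive slots and every $w$, the proportion of drawn words whose restriction to the run is at distance less than $\delta_{k+1}m\ell_k$ from $w$ is at most $\ell_k^{-m}+\gamma_{k+1}/2$.

(ii) In each drawn word, each entry of $W_k$ occupies at most $2M/N_k$ slots.

In (i), only words of length at most $2\ell_{k+1}$ matter. By (6.1) and Hoeffding's inequality, the probability that (i) or (ii) fails is at most
$$M^2\,2^{2\ell_{k+1}+1}e^{-\ell_{k+1}^2/2}+N_kN_{k+1}e^{-2N_k}.$$
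Since $N_k\ge\ell_k^{2^k}$, we have $\log N_{k+1}=O((\log N_k)^2)$, with an absolute constant. So if $\ell_1$ is large, then for every $k$ this probability is less than 1 and $\ell_k^{-M}\le\gamma_{k+1}/2$. Take for $W_{k+1}$ a list satisfying (i) and (ii). The case $m=M$ of (i) gives $(H_{k+1})$.

We have $\ell_{k+1}\ge\ell_k^2$, and $\log N_k=O(2^k\log\ell_k)$ for $k\ge2$. Thus
$$\sum_k\frac{\log N_k}{\ell_k}<\infty.\tag{6.2}$$
Let $Y$ be the subshift of sequences that are concatenations of entries of $W_k$ for every $k$. It is nonempty by compactness and has zero entropy by (6.2). Let $\mu$ be any ergodic measure on $Y$, and let $P$ be the partition by the zeroth letter.

### 6.2. Measure of the $\bar f$-balls

Let $4\ell_k\le n<4\ell_{k+1}$, $w\in P^n$ and $\varepsilon=10^{-5}$. Parse a $\mu$-generic sequence into entries of $W_{k+2}$, and hence into entries of $W_{k+1}$ and $W_k$. By (ii), each entry of $W_{k+1}$ has upper frequency at most $2/N_{k+1}$ in this parsing.

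Every window of length $n$ contains a run of $m$ whole $k$-blocks inside a single $(k+1)$-block, with $m\ell_k\ge n/6$. Indeed, either it contains a whole $(k+1)$-block, or at least half of it lies in one such block. We choose the run as a function of the starting position of the window modulo $\ell_{k+1}$.

If the window is within $\varepsilon$ of $w$ for $\bar f$, Lemma 2.2(a) shows that the run is at $\operatorname{ed}$-distance less than $36\varepsilon m\ell_k<\delta_{k+1}m\ell_k$ from the corresponding subword of $w$. Applying (i) to each residue class of starting positions gives
$$\mu(B^{\bar f}(w,\varepsilon))\le2\left(\ell_k^{-1}+\gamma_{k+1}/2\right)\le3/\ell_k.$$
In particular, $\mu$ is non-atomic.

There are at most $1+3\log_2N_k$ powers of 2 in $[4\ell_k,4\ell_{k+1})$. By (6.2), the series in (F) converges. Theorem C(2) now gives Theorem C(3). ∎
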